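\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sn}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}

\title{Optimal constants in the fractional Jacobian estimate\\ via Gaussian averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the constant in the fractional Sobolev estimate for Jacobians depends on the dimension $n$ and on the orders $s_0,\ldots,s_n$ of the $n+1$ functions involved. After an explicit normalization of the Gagliardo seminorms, the best constant valid for all integrability exponents is comparable to
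\[
 \min_i s_i\ \prod_{i=0}^n(1-s_i)^{(1-s_i)/2},
\]
with absolute constants on both sides. In particular the estimate is dimension-free. For fixed exponents the bound is attained up to an absolute factor in a range that contains the symmetric case, and up to a factor $Cn^4$ in all cases. As an application we obtain the Bourgain-Brezis-Mironescu degree estimate in $W^{n/(n+1),n+1}$ with the optimal dependence on $n$.

The proof replaces the harmonic extension by a nonlinear Lipschitz approximation, accurate enough that the losses in all $n+1$ factors together stay bounded.
\end{abstract}

\tableofcontents

\section{Introduction: the constant in the Jacobian estimate}
This paper concerns the size of the constant in the fractional Sobolev estimate for Jacobians. For $n\geq1$ and real-valued $u^0,\ldots,u^n\in C_c^\infty(\R^n)$ put
\[
 \Lambda(u):=\int_{\R^n}u^0\,\det(\nabla u^1,\ldots,\nabla u^n).
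\]
This form is alternating, so the test function $u^0$ plays no special role. Throughout, the parameters satisfy
\begin{equation}\label{eq:cond}
 0<s_i<1,\quad 1<p_i<\infty,\quad \sum_{i=0}^n s_i=n,\quad \sum_{i=0}^n\frac1{p_i}=1,
\end{equation}
and $[f]_{W^{s,p}}^p=\iint|f(x)-f(y)|^p|x-y|^{-n-sp}\,dx\,dy$. The following fractional companion of the BMO estimate of Coifman, Lions, Meyer, and Semmes \cite{CLMS} goes back to Sickel and Youssfi. We state it as Lenzmann and Schikorra do.

\begin{theorem}[{\cite{SY}, \cite[Theorem 1.1]{LS}}]\label{th:old}
Under \eqref{eq:cond},
\begin{equation}\label{eq:old}
 |\Lambda(u)|\leq C(n,s,p)\prod_{i=0}^n[u^i]_{W^{s_i,p_i}}.
\end{equation}
\end{theorem}

The constant is left unspecified there. To describe it, set
\[
 \kappa_n(q):=\int_{\Sp^{n-1}}|\omega_1|^q\,d\omega=\frac{2\pi^{\frac{n-1}2}\,\Gamma(\frac{q+1}2)}{\Gamma(\frac{n+q}2)},\qquad
 \sn{f}_{s,p}:=\kappa_n(sp)^{-1/p}\,[f]_{W^{s,p}},
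\]
and let $\K(s,p)$ be the least constant such that
\begin{equation}\label{eq:K}
 |\Lambda(u)|\leq\K(s,p)\prod_{i=0}^n\sn{u^i}_{s_i,p_i}\qquad\text{for all }u.
\end{equation}
Thus the best constant in \eqref{eq:old} equals $\K(s,p)\prod_i\kappa_n(s_ip_i)^{-1/p_i}$. Finally let
\[
 s_*:=\min_i s_i,\qquad \Theta:=\prod_{i=0}^n(1-s_i)^{(1-s_i)/2}\in\big[(n+1)^{-1/2},1\big].
\]

\begin{theorem}[Optimal Jacobian estimate]\label{th:main}
There are absolute constants $c,C>0$ such that for every $n\geq1$ and all parameters as in \eqref{eq:cond},
\begin{align}
 \K(s,p)&\leq C\,s_*\,\Theta,\label{eq:upper}\\
 \K(s,p)&\geq c\,\Theta\prod_{i=0}^n\big(p_is_i(1-s_i)\big)^{1/p_i},\label{eq:lower1}\\
 \K(s,p)&\geq c\,n^{-4}s_*.\label{eq:lower2}
\end{align}
In particular, for every $n$ and every $s$,
\begin{equation}\label{eq:sup}
 c\,s_*\Theta\leq\sup_p\K(s,p)\leq C\,s_*\Theta.
\end{equation}
\end{theorem}

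The product in \eqref{eq:lower1} is the geometric mean of the numbers $p_is_i(1-s_i)$ with weights $1/p_i$. Their arithmetic mean is $\sum_is_i(1-s_i)$, which lies in $[s_*,2s_*]$. So \eqref{eq:upper} and \eqref{eq:lower1} match whenever the two means are comparable. They coincide if $1/p_i$ is proportional to $s_i(1-s_i)$, and this gives \eqref{eq:sup}.

Here are three special cases.
\begin{itemize}
\item In the symmetric case $s_i=\frac n{n+1}$, $p_i=n+1$ we have $\K\approx n^{-1/2}$. Since $\kappa_n(n)=2^{1-n}|\Sp^{n-1}|$, the best constant in \eqref{eq:old} is, up to an absolute factor,
\[
 \frac{2^n}{\sqrt n\,|\Sp^{n-1}|}.
\]
\item If $n\geq2$ and $u^1,\ldots,u^n$ are all measured in the same space, then
\[
 c\,(1-s_0)^{1/p_0}\,s_0\,n^{-s_0/2}\leq\K(s,p)\leq C\,s_0\,n^{-s_0/2}.
\]
\item In a fixed dimension $\K(s,p)$ is comparable to $s_*$, uniformly over the whole range \eqref{eq:cond}.
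\end{itemize}

\subsection*{Outline of the paper}
Section~\ref{s:notation} fixes notation. The estimates are then proved in this order:
\begin{itemize}
\item Section~\ref{s:upper}: the upper bound \eqref{eq:upper}.
\item Section~\ref{s:lower}: the lower bounds \eqref{eq:lower1} and \eqref{eq:lower2}.
\item Section~\ref{s:degree}: the volume and degree estimates on spheres.
\end{itemize}
The upper bound uses one black box, Proposition~\ref{pr:forms}. It is proved in Section~\ref{s:forms} from the approximation theorem of Section~\ref{s:approx} and a heat semigroup estimate given in the appendix.

\subsection*{On earlier work}
The extension method for Jacobians is due to Bourgain, Brezis, and Mironescu \cite{BBM} and Brezis and Nguyen \cite{BN}, and \cite{LS} develops it into a general approach to commutators. Later versions of Theorem~\ref{th:old} include \cite{GO,HMS}. These works do not track the dimension, and we know of no earlier determination of the order of the best constant. In a fixed dimension, factors such as $s_*$ are familiar from real interpolation, cf.\ \cite{DM}.

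Several of our tools have well-known models. Two-point inequalities for Sobolev functions go back to Haj\l{}asz \cite{H}, and to \cite{KYZ} in the form with one gradient per scale. Ours comes from the Gaussian case of Wang's Harnack inequality \cite{W}. Summing such inequalities along a curve is the usual route to upper gradients, see \cite{JSYY}. Telescoping over Lipschitz approximations is a standard device for Young-type integrals, cf.\ Z\"ust \cite{Z}. The convex body in Section~\ref{s:lower} is taken from the work on ``spherical cubes'' \cite{KORW,AK}.

\subsection*{Comparison to harmonic extensions}
The proof in \cite{LS} applies a trace inequality to each of the $n+1$ functions. If each application loses only a factor $2$, the result is already off by $2^{n+1}$. We therefore treat $u^i$ with a loss of at most $e^{C\eps_i}$, where $\eps_i=1-s_i+1/p_i$ and so $\sum_i\eps_i=2$.

Our approximations reach this accuracy only where the slope of $u^i$ is close to a prescribed level. To pass between levels, we group the functions into a bounded number of blocks and glue the closed forms $\bigwedge du^i$ rather than the functions themselves. Each block can afford to lose an absolute factor.

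\subsection*{Limits of our method}
We do not find $\K(s,p)$ exactly. For an individual $p$ for which the two means above are far apart, a gap of at most $Cn^4$ remains between our bounds. The BMO estimate of \cite{CLMS} is not considered here.

\subsection*{Possible extensions}
It is natural to ask whether $\K(s,p)\approx s_*\Theta$ for every $p$, and whether Corollary~\ref{co:degree} holds with $C=1$. For $n=1$ the latter follows from Fourier series.

\section{Gaussian averages and differential forms}\label{s:notation}
The letters $c,C$ denote absolute constants. We write
\[
 \theta_i:=1-s_i,\qquad \eps_i:=\theta_i+\frac1{p_i},\qquad\text{so that}\quad\sum_i\theta_i=1,\quad\sum_i\eps_i=2,
\]
and drop the index when there is a single pair $(s,p)$. Since $(\eps/\theta)^\theta\leq e^{1/p}$,
\begin{equation}\label{eq:Theta}
 \Theta\leq\prod_i\eps_i^{\theta_i/2}\leq\sqrt e\,\Theta.
\end{equation}

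Let $G$ be a standard Gaussian vector in $\R^n$, and let $\mu_q:=(\E|G_1|^q)^{1/q}$. Then $\mu_q^q=\E|G|^q\,\kappa_n(q)/|\Sp^{n-1}|$, and polar coordinates give
\begin{equation}\label{eq:gauss}
 \int_0^\infty\E\|f(\cdot+\sigma G)-f\|_{L^p}^p\,\frac{d\sigma}{\sigma^{1+sp}}=\mu_{sp}^{sp}\,\sn f_{s,p}^p.
\end{equation}
We will use
\begin{equation}\label{eq:moments}
 \mu_p^p\leq C\Big(\frac{p-1}e\Big)^{p/2}\quad(p\geq2),\qquad \mu_q\leq\mu_p\leq\sqrt{p/q}\,\mu_q\quad(0<q\leq p).
\end{equation}
The first bound is Stirling's formula for $\mu_p^p=2^{p/2}\Gamma(\frac{p+1}2)/\sqrt\pi$. For the last, $\psi(q)=q\log\mu_q$ satisfies $\psi(0)=0$ and $\psi''(q)=\sum_{k\geq0}(q+1+2k)^{-2}\leq\frac1{2q}$. Hence $q\psi'-\psi\leq q/2$, that is, $(\log\mu_q)'\leq\frac1{2q}$.

For a covector $\xi$ of any degree, $|\xi|$ is its Euclidean norm. Its mass $|\xi|_*\geq|\xi|$ is the infimum of $\sum_j|\xi_j|$ over all decompositions $\xi=\sum_j\xi_j$ into simple covectors. Since $|\xi\wedge\eta|\leq|\xi||\eta|$ when $\xi$ is simple,
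\begin{equation}\label{eq:mass}
 |\xi\wedge\eta|\leq|\xi|_*|\eta|,\qquad|\xi\wedge\eta|_*\leq|\xi|_*|\eta|_*.
\end{equation}
We write $L^P_*$ for the $L^P$ norm formed with the mass, and $\ell^P(L^P)$ for the norm $(\sum_{k\in\Z}\|F_k\|_{L^P}^P)^{1/P}$ of a sequence. Exterior derivatives are distributional.

\begin{lemma}\label{la:homotopy}
Let $g,h:\R^n\to\R^m$ be Lipschitz, with $|\nabla g^i|,|\nabla h^i|\leq M^i$ a.e.\ for positive functions $M^i$. Then $\bigwedge_idh^i-\bigwedge_idg^i=d\gamma$, where
\[
 |\gamma|_*\leq\sqrt e\,\Big(\prod_iM^i\Big)\Big(\sum_i\frac{|h^i-g^i|^2}{(M^i)^2}\Big)^{1/2}\quad\text{a.e.}
\]
\end{lemma}
\begin{proof}
With $g_t=(1-t)g+th$, the homotopy formula gives
\[
 \gamma=\int_0^1\sum_i(-1)^{i-1}(h^i-g^i)\bigwedge_{j\neq i}dg_t^j\ dt.
\]
Fix a point, put $z_i=(h^i-g^i)/M^i$, and let $A$ be the matrix with rows $\nabla g^i_t/M^i$. The integrand equals $(\prod_iM^i)\,|z|\,A^Tv_1\wedge\ldots\wedge A^Tv_{m-1}$ up to sign, for orthonormal vectors $v_j\perp z$. It is simple, and $\sum_j|A^Tv_j|^2\leq m$. For $m\geq2$ the AM-GM inequality bounds $\prod_j|A^Tv_j|$ by $(\frac m{m-1})^{(m-1)/2}\leq\sqrt e$. The case $m=1$ is trivial.
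\end{proof}

\section{The upper bound}\label{s:upper}
\begin{proof}[Proof of \eqref{eq:upper}]
We may assume that $s_0=s_*$ and that $\eps_i^{\theta_i/2}\sn{u^i}_{s_i,p_i}=1$ for all $i$. By \eqref{eq:Theta} we must show $|\Lambda(u)|\leq Cs_0$.

Let $\delta\in(0,\frac12]$ be the absolute constant of Proposition~\ref{pr:forms}. Each index with $\eps_i>\delta/2$ forms a block by itself. We collect the other indices into blocks on which $\sum\eps_i\leq\delta$, so that this sum exceeds $\delta/2$ for all but one of them. This yields blocks $I_1,\ldots,I_N$ with $2\leq N\leq4/\delta+1$. For $I_b=\{i_1,\ldots,i_m\}$ set
\[
 \frac1{P_b}=\sum_{i\in I_b}\frac1{p_i},\qquad\vartheta_b=\sum_{i\in I_b}\theta_i,\qquad\omega^b=u^{i_1}du^{i_2}\wedge\ldots\wedge du^{i_m}.
\]
Proposition~\ref{pr:forms} provides forms $a_k^b,\beta_k^b$, $k\in\Z$, with
\begin{equation}\label{eq:blocks}
 d\omega^b=a^b_k+d\beta^b_k,\qquad\|2^{k\vartheta_b}a_k^b\|_{\ell^{P_b}(L_*^{P_b})}+\|2^{k(\vartheta_b-1)}\beta_k^b\|_{\ell^{P_b}(L^{P_b})}\leq C.
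\end{equation}

For forms $\eta^b$ of degree $|I_b|-1$ with $\eta^b,d\eta^b\in L^{P_b}$, let
\[
 T(\eta^1,\ldots,\eta^N)=\int_{\R^n}\eta^1\wedge d\eta^2\wedge\ldots\wedge d\eta^N.
\]
Smooth compactly supported forms are dense in these classes. So we can integrate by parts and leave any one factor undifferentiated. By \eqref{eq:mass}, for every $b$,
\begin{equation}\label{eq:T}
 |T(\eta^1,\ldots,\eta^N)|\leq\|\eta^b\|_{L^{P_b}}\prod_{b'\neq b}\|d\eta^{b'}\|_{L_*^{P_{b'}}}.
\end{equation}
We have $T(\omega^1,\ldots,\omega^N)=\pm\Lambda(u)$. Put $T_k=T(\omega^1-\beta_k^1,\ldots,\omega^N-\beta_k^N)$.

By \eqref{eq:blocks}, the norms of $a_k^b$ and $\beta^b_k$ are $o(2^{-k\vartheta_b})$ and $o(2^{k(1-\vartheta_b)})$ as $|k|\to\infty$. Since $\sum_b\vartheta_b=1$, \eqref{eq:T} shows that $T_k\to0$ as $k\to\infty$. Replacing one argument at a time, it also shows that $T_k\to\pm\Lambda(u)$ as $k\to-\infty$, and that $|T_{k+1}-T_k|\leq N\prod_bA_k^b$, where
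\[
 A_k^b=2^{k\vartheta_b}\Big(\|a_k^b\|_{L_*^{P_b}}+\|a_{k+1}^b\|_{L_*^{P_b}}+2^{-k}\|\beta_{k+1}^b-\beta_k^b\|_{L^{P_b}}\Big).
\]
H\"older's inequality in $k$ gives
\begin{equation}\label{eq:tele}
 |\Lambda(u)|\leq N\prod_b\|A^b\|_{\ell^{P_b}}\leq C.
\end{equation}
This settles the case $s_0>\frac12$.

If $s_0\leq\frac12$, then $\{0\}$ is a block. Omitting its label, we put $\lambda=4^{-s_0}$ and replace its forms by
\[
 \tilde a_k=(1-\lambda)\sum_{j\geq0}\lambda^ja_{k+j},\qquad\tilde\beta_k=(1-\lambda)\sum_{j\geq0}\lambda^j\beta_{k+j}.
\]
We have $1-\lambda\leq2s_0$, $\theta_0\geq\frac12$, and $(1-\lambda)\sum_j\lambda^j2^{js_0}\leq2$. Therefore
\[
 \|2^{k\theta_0}\tilde a_k\|_{\ell^{p_0}(L_*^{p_0})}\leq Cs_0,\qquad\|2^{-ks_0}\tilde\beta_k\|_{\ell^{p_0}(L^{p_0})}\leq C,
\]
and \eqref{eq:blocks} still holds. Moreover $\tilde\beta_k-\tilde\beta_{k+1}=(1-\lambda)(\beta_k-\tilde\beta_{k+1})$. So this block now contributes a factor $Cs_0$ to \eqref{eq:tele}.
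\end{proof}

\begin{remark}
For $f\in C_c^\infty$ the quantity $\sn f_{s,p}$ is continuous in $p\in[1,\infty]$, if $\sn f_{s,\infty}$ denotes the $C^s$ seminorm. Hence \eqref{eq:upper} extends to $1\leq p_i\leq\infty$. Taking $p_0=\infty$ and letting $s_0\to1$, we get for $n\geq2$ a quantitative form of the estimate of Brezis and Nguyen \cite{BN}:
\[
 |\Lambda(u)|\leq\frac C{\sqrt n}\,\|\nabla u^0\|_{L^\infty}\prod_{i=1}^n\sn{u^i}_{1-\frac1n,n}.
\]
\end{remark}

\section{The lower bounds}\label{s:lower}
The expectation in \eqref{eq:gauss} is at most $\min(\sigma\mu_p\|\nabla f\|_{L^p},2\|f\|_{L^p})^p$. Also $(\mu_p/\mu_{sp})^s\leq s^{-s/2}\leq e^{\theta/2}$ by \eqref{eq:moments}. Integration in $\sigma$ yields
\begin{equation}\label{eq:interp}
 \sn f_{s,p}\leq4^\theta(ps\theta)^{-1/p}\,\|\nabla f\|_{L^p}^s\,\|f\|_{L^p}^\theta.
\end{equation}
In particular \eqref{eq:K} extends by density to $u^i\in W^{1,p_i}(\R^n)$.

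\begin{proof}[Proof of \eqref{eq:lower1}]
On the box $\{x:|x_j|\leq\eps_j^{-1/2},\ 1\leq j\leq n\}$ consider the log-concave function $F=\prod_j\cos^2(\frac\pi2\sqrt{\eps_j}\,x_j)$. It satisfies
\[
 \|\nabla F\|_{L^1}\leq2\|\sqrt F\|_{L^2}\|\nabla\sqrt F\|_{L^2}\leq\pi\sqrt2\,\|F\|_{L^1}.
\]
By the coarea formula, one of its superlevel sets is a convex body $\Omega$ with perimeter at most $5|\Omega|$.

Let $\varrho=\dist(\cdot,\Omega)$. By the Brunn-Minkowski inequality, $\log|\{\varrho\leq r\}|$ is concave in $r$. So $|\{\varrho\leq r\}|\leq e^{5r}|\Omega|$ and $\int e^{-6\varrho}\leq6|\Omega|$. With $\Pi$ the nearest point projection onto $\Omega$, define
\[
 u^0=e^{-6\varrho},\qquad u^j=\Pi_j\,e^{-6\varrho/p_j}\quad(1\leq j\leq n).
\]
Almost everywhere $|\nabla\Pi_j|\leq1$, and $\nabla\Pi_j\perp\nabla\varrho$ because $\Pi$ is constant on normal rays. Since $\Pi_j^2\leq1/\eps_j\leq p_j$, we get $|\nabla u^j|^2\leq(1+36/p_j)e^{-12\varrho/p_j}$. Thus
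\[
 \|\nabla u^j\|_{L^{p_j}}\leq(C|\Omega|)^{1/p_j},\qquad\|u^j\|_{L^{p_j}}\leq\eps_j^{-1/2}(C|\Omega|)^{1/p_j},
\]
and $\|u^0\|_{W^{1,p_0}}\leq C|\Omega|^{1/p_0}$. By \eqref{eq:interp},
\[
 \prod_i\sn{u^i}_{s_i,p_i}\leq C\,|\Omega|\,\Theta^{-1}\prod_i(p_is_i\theta_i)^{-1/p_i}.
\]

On $\{\varrho=r\}$ the map $(u^1,\ldots,u^n)$ agrees with $D_r\Pi$, where $D_r$ is the diagonal matrix with entries $e^{-6r/p_j}$. The two Jacobians therefore have the same integral over $\{\varrho<r\}$, namely $|\Omega|\det D_r\geq e^{-6r}|\Omega|$. The layer cake formula gives
\[
 \Lambda(u)\geq\int_0^\infty6e^{-12r}|\Omega|\,dr=\tfrac12|\Omega|.\qedhere
\]
\end{proof}

The second example oscillates on many scales.

\begin{proof}[Proof of \eqref{eq:lower2}]
Inequality \eqref{eq:K} also holds for $\Z^n$-periodic Lipschitz functions, with the variable $x$ in $\Lambda$ and in the seminorms restricted to $[0,1]^n$. To see this, apply it to $u^ie^{-\eta|x|/p_i}$, multiply by $\eta^n$, and let $\eta\to0$. The seminorms converge by dominated convergence in $h=y-x$.

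Assume $s_0=s_*$. Then $\theta_0\geq\frac1{n+1}$, $\theta_i\leq\frac12$ for $i\geq1$, and $\sum_{i\geq1}\theta_i=s_0$. Let $Q$ be the least multiple of $2n$ with $Q^{s_0}\geq2$ and $Q^{\theta_0}\geq300n^2$. Then
\begin{equation}\label{eq:Q}
 \log Q\leq Cn\log(2n)/s_0.
\end{equation}

Put $\ell_k=2nQ^{-k}$. For $i\geq1$ we define $1$-periodic functions $\phi_k^i$ on $\R$, constant on the intervals of the grid $Q^{-k}\Z$, starting from $\phi^i_0=0$. On each interval of the grid $\ell_k\Z$ we choose the $2n$ values of $\phi_k^i$ in $[-Q^{k\theta_i},Q^{k\theta_i}]$. We require their mean to be the value of $\phi^i_{k-1}$ there, and all but at most one of them to equal $\pm Q^{k\theta_i}$. Fix a large integer $N$ and let $u^i(x)=\int_0^{x_i}\phi_N^i$.

Let $S$ be an interval. For $1\leq k\leq N$ let $S_k$ be the union of the $\ell_k$-grid intervals contained in $S$, and put $S_{N+1}=S$. The integral of $\phi^i_N$ vanishes on $S_1$ and equals that of $\phi_k^i$ on $S_{k+1}\setminus S_k$. Since $|S\setminus S_k|\leq\min(|S|,4nQ^{-k})$, summation by parts gives
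\[
 \Big|\int_S\phi_N^i\Big|\leq\sum_{k=1}^NQ^{k\theta_i}|S_{k+1}\setminus S_k|\leq\int_0^\infty\min\Big(|S|,\frac{4n}y\Big)\,d(y^{\theta_i})=\frac{(4n)^{\theta_i}}{s_i}|S|^{s_i}.
\]
As $1/s_i\leq4^{\theta_i}$, we obtain
\begin{equation}\label{eq:holi}
 |u^i(x+h)-u^i(x)|\leq(16n)^{\theta_i}|h_i|^{s_i}\qquad(i\geq1).
\end{equation}

Next let $J_k(x)=\prod_i\phi_k^i(x_i)$ and
\[
 \psi_k(x)=\operatorname{sgn}J_k(x)\cdot\min\big(1,\,4n\min_i\dist(Q^kx_i,\Z)\big).
\]
Integrals below are over $[0,1]^n$. We have $|J_k|\leq Q^{ks_0}$ and
\[
 \int\psi_kJ_k\geq\Big(1-\frac1{2n}\Big)^{2n}Q^{ks_0}\geq\frac14Q^{ks_0}.
\]
The function $\psi_k$ is $4nQ^k$-Lipschitz for the maximum norm, and $J_j-J_{j-1}$ has mean zero on every grid cube of side $\ell_j$. Hence
\[
 \sum_{j>k}\Big|\int\psi_k(J_j-J_{j-1})\Big|\leq16n^2Q^{ks_0}\sum_{j\geq1}Q^{-j\theta_0}\leq\frac18Q^{ks_0}.
\]
So $u^0=\sum_{k=1}^NQ^{-ks_0}\psi_k$ satisfies $\Lambda(u)=\int u^0J_N\geq N/8$, and
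\begin{equation}\label{eq:hol0}
 |u^0(x+h)-u^0(x)|\leq4n\sum_kQ^{-ks_0}\min(1,Q^k|h|)\leq16n|h|^{s_0}.
\end{equation}

Uniformly in $N$, each $u^i$ is bounded and has Lipschitz constant $O(Q^{N\theta_i})$. So the ranges $|h|>1$ and $|h|<Q^{-N}$ contribute $O(1)$ to $\sn{u^i}_{s_i,p_i}^{p_i}$ as $N\to\infty$. In between we use \eqref{eq:holi} and \eqref{eq:hol0}. For $u^0$ we also need $|\Sp^{n-1}|/\kappa_n(q)\leq(C\sqrt n)^q$, which follows from Jensen's inequality and $\E\log(|G_1|/|G|)\geq-C-\frac12\log n$. Altogether
\[
 N/8\leq\K(s,p)\,Cn^{5/2}\,\big(N\log Q+O(1)\big).
\]
We let $N\to\infty$ and use \eqref{eq:Q}.
\end{proof}

\section{The Bourgain-Brezis-Mironescu degree estimate}\label{s:degree}
For smooth $u:\Sp^n\to\R^{n+1}$, consider the enclosed volume and the conformally invariant energy
\[
 V(u)=\int_{\Sp^n}u^0\,du^1\wedge\ldots\wedge du^n,\qquad E(u)=\iint_{\Sp^n\times\Sp^n}\frac{|u(x)-u(y)|^{n+1}}{|x-y|^{2n}}\,dx\,dy.
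\]
For sphere-valued maps, $|\deg u|\leq C(n)E(u)$ by \cite{BBM}. The identity map has $V=|\Sp^n|/(n+1)$ and, by Newton's theorem, $E=|\Sp^n|^2$. It is extremal up to an absolute factor.

\begin{corollary}\label{co:degree}
For every $n\geq1$,
\[
 \frac{|V(u)|}{V(\mathrm{id})}\leq C\,\frac{E(u)}{E(\mathrm{id})}.
\]
In particular $|\deg u|\leq C\,|\Sp^n|^{-2}E(u)$ for smooth $u:\Sp^n\to\Sp^n$.
\end{corollary}
\begin{proof}
Subtract the value of $u$ at a pole and cut off near that pole. The resulting maps approximate $u$, up to a constant, in $W^{1,n+1}$. Since $V$ and $E$ are invariant under stereographic projection, \eqref{eq:upper} and the AM-GM inequality give
\[
 |V(u)|\leq\frac{C\,2^n}{\sqrt n\,|\Sp^{n-1}|}\cdot\frac1{n+1}\sum_{i=0}^nE(u^i).
\]
Now average over rotations of the target. This leaves $V$ unchanged and replaces each $E(u^i)$ by $\kappa_{n+1}(n+1)|\Sp^n|^{-1}E(u)=2^{-n}E(u)$. The claim follows from $|\Sp^n|\leq C|\Sp^{n-1}|/\sqrt n$.
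\end{proof}

\section{Approximation theorems}\label{s:approx}
In this section $f\in C_c^\infty(\R^n)$ is real-valued, $0<s<1<p<\infty$, $\theta=1-s$, and $\eps=\theta+1/p$.

\begin{lemma}[Two-point inequality]\label{la:twopoint}
There is a bounded continuous function $r\geq0$ on $\R^n\times(0,\infty)$ such that
\begin{equation}\label{eq:twopoint}
 |f(x)-f(y)|\leq\frac h2\big(r(x,h)+r(y,h)\big)\qquad\text{if }|x-y|\leq h,
\end{equation}
and
\begin{equation}\label{eq:rnorm}
 \Big(\int_0^\infty\|h^\theta r(\cdot,h)\|_{L^p}^p\,\frac{dh}h\Big)^{1/p}\leq e^{C\eps}\sn f_{s,p}.
\end{equation}
\end{lemma}
\begin{proof}
Let $(\nu,b)=(\sqrt{p-1},\sqrt e)$ if $p\geq2$, and $(\nu,b)=(1,4)$ if $p<2$. With $\sigma=h/(2\nu)$, define
\[
 r(x,h)=\frac{2b}h\big(\E|f(x+\sigma G)-f(x)|^p\big)^{1/p}.
\]
Let $p\geq2$. Write the midpoint of $x$ and $y$ as $z=x+\sigma\xi$, where $|\xi|\leq\nu$. Since $\|e^{\xi\cdot G-|\xi|^2/2}\|_{L^{p'}}=e^{|\xi|^2/(2(p-1))}\leq\sqrt e$, H\"older's inequality gives
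\[
 \E|f(z+\sigma G)-f(x)|=\E\big[|f(x+\sigma G)-f(x)|\,e^{\xi\cdot G-|\xi|^2/2}\big]\leq\frac h2\,r(x,h).
\]
The same holds with $y$ in place of $x$, and \eqref{eq:twopoint} follows.

For $p<2$, integrate $|f(x)-f(y)|\leq|f(z)-f(x)|+|f(z)-f(y)|$ in $z$ against the minimum of the densities of $x+\sigma G$ and $y+\sigma G$. This minimum has integral at least $\mathbb P(|G_1|>1)>\frac14$.

By \eqref{eq:gauss}, the left side of \eqref{eq:rnorm} equals $2^\theta b\,(\mu_{sp}/\nu)^s\sn f_{s,p}$. If $p\geq2$, the prefactor is at most $(2\sqrt e)^\theta C^{1/p}$ by \eqref{eq:moments}. If $p<2$, it is at most $8$, while $\eps\geq\frac12$.
\end{proof}

In the next statement the level $L$ enters the gradient bound with coefficient exactly one. Only the excess over $L$ is multiplied by a constant.

\begin{proposition}[Lipschitz approximation]\label{pr:approx}
There is an absolute constant $C_0\geq1$ with the following property. There are bounded continuous functions $R_k\geq0$, $k\in\Z$, such that
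\begin{equation}\label{eq:R}
 \|2^{k\theta}R_k\|_{\ell^p(L^p)}\leq e^{C_0\eps}\eps^{\theta/2}\sn f_{s,p},\qquad R_{k-j}\leq2^{j\eps}R_k\quad(j\geq0),
\end{equation}
and for all $k\in\Z$ and $L\geq0$ there is a Lipschitz function $g$ with
\begin{equation}\label{eq:g}
 |\nabla g|\leq L+C_0(R_k-L)_+\ \text{ a.e.},\qquad|f-g|\leq C_0\sqrt\eps\,2^k\max(L,R_k).
\end{equation}
\end{proposition}
\begin{proof}
By averaging in \eqref{eq:rnorm}, there is $h_0\in[\eps^{-1/2},2\eps^{-1/2}]$ for which $r_k=r(\cdot,2^kh_0)$ satisfies
\[
 \|(2^kh_0)^\theta r_k\|_{\ell^p(L^p)}\leq(\log2)^{-1/p}e^{C\eps}\sn f_{s,p}.
\]
Put $R_k=\sup_{j\geq0}2^{-j\eps}r_{k-j}$. Then $(2^{k\theta}R_k)^p\leq\sum_{j\geq0}2^{-j}(2^{(k-j)\theta}r_{k-j})^p$, and \eqref{eq:R} follows.

Fix $k$ and $L$, and write $t_j=2^{k-j}h_0$ and $X=(R_k-L)_+$. Let $J$ be the least integer $\geq2$ with $2^{-J}\leq\eps$. Then $2^{J\eps}\leq C$. For $0\leq j\leq J$ we have $r_{k-j}\leq2^{j\eps}(L+X)$, and so
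\begin{equation}\label{eq:step}
 |f(x)-f(y)|\leq t_j\big(L+Cj\eps L+CX(x)+CX(y)\big)\qquad\text{if }|x-y|\leq t_j.
\end{equation}
We claim that for every polygonal path $\Gamma$ from $y$ to $x$,
\begin{equation}\label{eq:path}
 |f(x)-f(y)|\leq\int_\Gamma(L+CX)+D(x)+D(y),\qquad D:=C\eps t_0(L+X).
\end{equation}

Parametrize $\Gamma$ by arclength on $[0,\ell]$. If $\ell<4t_J$, the claim follows from \eqref{eq:step} with $j=J-2$, because $t_J\leq\eps t_0$. Otherwise let $m\in\{0,\ldots,J\}$ be minimal with $4t_m\leq\ell$. Choose $\xi$ uniformly in $[0,t_0)$. For $m\leq j\leq J$, let $a_j$ and $b_j$ be the points of $\xi+t_j\Z$ in $[t_j,2t_j)$ and $(\ell-2t_j,\ell-t_j]$, respectively. Consider the partition
\[
 0<a_J<\ldots<a_m<a_m+t_m<\ldots<b_m<\ldots<b_J<\ell,
\]
with steps of length $t_m$ between $a_m$ and $b_m$. The differences $a_j-a_{j+1}$ and $b_{j+1}-b_j$ equal $t_j$ or $t_{j+1}$. So every step except the first and the last has length exactly $t_j$ for some $j$, and we apply \eqref{eq:step} with that $j$. For the first and the last step we use $j=J-1$. Three kinds of terms arise.
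\begin{itemize}
\item The terms $t_jL$ add up to at most $L\ell+4t_JL$.
\item Each $j\geq1$ is used at most $C$ times, since $\ell<8t_m$ when $m\geq1$. So the terms $Cj\eps Lt_j$ add up to at most $C\eps t_0L$.
\item The values of $X$ at the two endpoints have coefficients at most $C\eps t_0$. The value at $a_j$ has a coefficient at most $Ct_j$, and $a_j$ is uniformly distributed on $[t_j,2t_j)$. These intervals are disjoint, so the expected total is at most $C\int_\Gamma X$. The same is true for the $b_j$. The remaining points belong to $\xi+t_m\Z$ and have coefficients $Ct_m$, so their expected total is also at most $C\int_\Gamma X$.
\end{itemize}
Taking the expectation proves \eqref{eq:path}.

With the constants of \eqref{eq:path}, set
\[
 g(x)=\inf_{y,\Gamma}\Big(f(y)+D(y)+\int_\Gamma(L+CX)\Big),
\]
where $\Gamma$ runs from $y$ to $x$. The constant path gives $g\leq f+D$, and \eqref{eq:path} gives $g\geq f-D$. Appending a segment to $\Gamma$ shows that $g$ is Lipschitz with $|\nabla g|\leq L+CX$. Finally $\eps t_0\leq2\sqrt\eps\,2^k$ and $L+X=\max(L,R_k)$.
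\end{proof}

\section{A black box estimate for closed forms}\label{s:forms}
\begin{proposition}\label{pr:forms}
Let $\delta=1/(2C_0)$. Suppose that the nonempty set $I\subset\{0,\ldots,n\}$ is a singleton or satisfies $\sum_{i\in I}\eps_i\leq\delta$. Put
\[
 \alpha=\bigwedge_{i\in I}du^i,\qquad\frac1P=\sum_{i\in I}\frac1{p_i},\qquad\vartheta=\sum_{i\in I}\theta_i.
\]
Then there are decompositions $\alpha=a_k+d\beta_k$, $k\in\Z$, with
\[
 \|2^{k\vartheta}a_k\|_{\ell^P(L^P_*)}+\|2^{k(\vartheta-1)}\beta_k\|_{\ell^P(L^P)}\leq C\prod_{i\in I}\eps_i^{\theta_i/2}\sn{u^i}_{s_i,p_i}.
\]
\end{proposition}
\begin{proof}
If $I=\{i\}$, apply Proposition~\ref{pr:approx} with $L=0$ and take $a_k=dg$, $\beta_k=u^i-g$.

In the other case $P\geq2C_0$ and $\vartheta\leq\sum_I\eps_i\leq\frac12$. Normalize so that $e^{C_0\eps_i}\eps_i^{\theta_i/2}\sn{u^i}_{s_i,p_i}=1$. Since $\prod_Ie^{C_0\eps_i}\leq\sqrt e$, it suffices to bound the left side by $C$. Let $R_k^i$ be the functions of Proposition~\ref{pr:approx} for $u^i$, and define
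\[
 \rho_k=\Big(\sum_{i\in I}\frac P{p_i}\,(2^{k\theta_i}R_k^i)^{p_i}\Big)^{1/P}.
\]
Then $\|\rho_k\|_{\ell^P(L^P)}\leq1$. Also $\rho_k\not\equiv0$, by \eqref{eq:g} with $L=0$.

\emph{Step 1: a decomposition at each level.} We claim that for all $k\in\Z$ and $v>0$ we can write $\alpha=a^v+d\gamma^v$ with
\begin{equation}\label{eq:level}
 |a^v|_*+2^{-k}|\gamma^v|_*\leq C\,2^{-k\vartheta}\,v\,(1+\rho_k/v)^{C_0}\quad\text{a.e.}
\end{equation}
Put $L_i=2^{-k\theta_i}v^{P/p_i}$ and $w_i=\max(1,R^i_k/L_i)$. Then $\prod_IL_i=2^{-k\vartheta}v$, and the weighted AM-GM inequality gives
\[
 \prod_Iw_i\leq\Big(\sum_I\frac P{p_i}w_i^{p_i}\Big)^{1/P}\leq1+\rho_k/v.
\]
For $j\geq0$, let $g_j^i$ be the approximation of $u^i$ with index $k-j$ and level $2^{j\eps_i}L_i$. By \eqref{eq:R}, \eqref{eq:g}, and Bernoulli's inequality,
\[
 |\nabla g_j^i|\leq M_j^i:=2^{j\eps_i}L_iw_i^{C_0},\qquad|u^i-g_j^i|\leq C_0\sqrt{\eps_i}\,2^{k-j}M_j^i.
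\]
Let $\alpha_j=\bigwedge_Idg_j^i$. Lemma~\ref{la:homotopy}, with the bounds $M^i_{j+1}$, gives $\alpha_{j+1}-\alpha_j=d\gamma^v_j$, where
\[
 |\gamma^v_j|_*\leq C\,2^{k-j/2}\,2^{-k\vartheta}\,v\,(1+\rho_k/v)^{C_0}.
\]
For large $j$ we have $|\nabla u^i|\leq M_j^i$. Then $\alpha-\alpha_j$ has a primitive obeying the same bound, so $\alpha_j\to\alpha$ in distributions. Thus $a^v=\alpha_0$ and $\gamma^v=\sum_j\gamma_j^v$ satisfy \eqref{eq:level}.

\emph{Step 2: gluing the levels.} Let $q=P/2\geq C_0$, $\tau_k=4^k/P$, and $H_k=e^{\tau_k\Delta}$. Thus $H_kF(x)=\E F(x+\sigma G)$ with $\sigma\sqrt q=2^k$. For fixed $k$ consider the smooth positive functions
\[
 \bar\rho=(H_k\rho_k^q)^{1/q}\ \leq\ \hat\rho=(H_k\rho_k^P)^{1/P},
\]
and note that $\|\hat\rho\|_{L^P}=\|\rho_k\|_{L^P}$. We first show
\begin{equation}\label{eq:gradrho}
 |\nabla\bar\rho|\leq2^{1-k}\hat\rho.
\end{equation}
At a point $x$ put $F=\rho_k(x+\sigma G)^q$ and $b=\E[FG]/\E F=\sigma q\,\nabla\log\bar\rho(x)$. By the Jensen and Cauchy-Schwarz inequalities,
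\[
 e^{|b|^2/2}\leq\frac{\E[Fe^{b\cdot G/2}]}{\E F}\leq(\hat\rho/\bar\rho)^q\,e^{|b|^2/4}.
\]
Hence $|b|^2\leq4q\log(\hat\rho/\bar\rho)\leq4q(\hat\rho/\bar\rho)^2$, which is \eqref{eq:gradrho}.

Fix a nonnegative $\zeta\in C_c^\infty((-1,1))$ whose integer translates sum to $1$. Put $\zeta_l=\zeta(\log\bar\rho-l)$ and $v_l=e^l$. Define
\[
 \gamma_k=\sum_{l\in\Z}\zeta_l\,H_k\gamma^{v_l},\qquad
 a_k=H_k\alpha-d\gamma_k=\sum_{l\in\Z}\big(\zeta_l\,H_ka^{v_l}-d\zeta_l\wedge H_k\gamma^{v_l}\big).
\]
Since $q\geq C_0$, on the support of $\zeta_l$ we have
\[
 H_k(1+\rho_k/v_l)^{C_0}\leq(1+\bar\rho/v_l)^{C_0}\leq C,\qquad v_l\leq e\bar\rho.
\]
So \eqref{eq:level} and \eqref{eq:gradrho} give $|a_k|_*+2^{-k}|\gamma_k|\leq C2^{-k\vartheta}\hat\rho$, and therefore
\begin{equation}\label{eq:glued}
 \|a_k\|_{L^P_*}+2^{-k}\|\gamma_k\|_{L^P}\leq C\,2^{-k\vartheta}\|\rho_k\|_{L^P}.
\end{equation}

\emph{Step 3: removing the smoothing.} The form $a_k$ is closed, and $-\Delta=dd^*+d^*d$. Hence
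\[
 H_k\alpha-H_{k+1}\alpha=(1-e^{3\tau_k\Delta})(a_k+d\gamma_k)=d\gamma_k',
\]
where
\[
 \gamma_k'=(1-e^{3\tau_k\Delta})\gamma_k+\int_0^{3\tau_k}d^*e^{\tau\Delta}a_k\,d\tau.
\]
Since $\sqrt{P\tau_k}=2^k$, Lemma~\ref{la:heat} and \eqref{eq:glued} yield $\|\gamma_k'\|_{L^P}\leq C2^{k(1-\vartheta)}\|\rho_k\|_{L^P}$. As $H_j\alpha\to\alpha$ for $j\to-\infty$, we have $\alpha=a_k+d\beta_k$ with $\beta_k=\gamma_k+\sum_{j<k}\gamma_j'$. Because $\vartheta\leq\frac12$,
\[
 2^{k(\vartheta-1)}\|\beta_k\|_{L^P}\leq C\sum_{j\leq k}2^{-(k-j)/2}\|\rho_j\|_{L^P}.
\]
Taking $\ell^P$ norms here and in \eqref{eq:glued} finishes the proof.
\end{proof}

\appendix
\section{The heat semigroup on differential forms}
The following lemma adapts Stein's square function argument for exponents at most $2$ \cite[Chapter IV]{St} to forms. For related estimates on manifolds see \cite{MO}. We include the proof because we need a constant that depends neither on the dimension nor on the degree.

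\begin{lemma}\label{la:heat}
For $2\leq P<\infty$, $\tau>0$, and every form $a\in L^P(\R^n)$,
\[
 \|d^*e^{\tau\Delta}a\|_{L^P}\leq2\sqrt{P/\tau}\,\|a\|_{L^P}.
\]
\end{lemma}
\begin{proof}
We prove the dual estimate, with $q=P/(P-1)\in(1,2]$. Let $\eta_0$ be a smooth compactly supported form and $\eta=\eta_\tau=e^{\tau\Delta}\eta_0$. For $\lambda>0$ put $w=(|\eta|^2+\lambda)^{(q-2)/4}$. Then $|\nabla w||\eta|\leq\frac12w|\nabla\eta|$. By Plancherel's theorem $\|d(w\eta)\|_{L^2}\leq\|\nabla(w\eta)\|_{L^2}$, and therefore
\[
 \|w\,d\eta\|_{L^2}\leq\|w\nabla\eta\|_{L^2}+2\big\||\nabla w||\eta|\big\|_{L^2}\leq2\|w\nabla\eta\|_{L^2}.
\]
A direct computation gives
\[
 (\Delta-\partial_\tau)\big((|\eta|^2+\lambda)^{q/2}-\lambda^{q/2}\big)\geq q(q-1)w^2|\nabla\eta|^2.
\]
We integrate in $x$ and $\tau$ and let $\lambda\to0$. This yields
\[
 \int_0^\infty\int_{\{\eta\neq0\}}|\eta|^{q-2}|d\eta|^2\,dx\,d\tau\leq\frac4{q(q-1)}\|\eta_0\|_{L^q}^q\leq4P\|\eta_0\|_{L^q}^q.
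\]
Now $d\eta=0$ a.e.\ on $\{\eta=0\}$, and $\|\eta_\tau\|_{L^q}\leq\|\eta_0\|_{L^q}$. So H\"older's inequality gives
\[
 \int_0^\infty\|d\eta_\tau\|_{L^q}^2\,d\tau\leq4P\|\eta_0\|_{L^q}^2.
\]
The integrand is nonincreasing, because $d$ commutes with the semigroup. Hence $\tau\|d\eta_\tau\|_{L^q}^2\leq4P\|\eta_0\|_{L^q}^2$.
\end{proof}

\end{document}
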